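# A short proof of the sharp Green function estimates for Δ + Δ^{α/2} in C^{1,1} open sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Kim, Song and Vondraček proved sharp two-sided bounds, uniform in $a\in(0,M]$, for the Green function of $\Delta+a^\alpha\Delta^{\alpha/2}$ in a bounded $C^{1,1}$ open set. We give a short proof of the full theorem that treats all dimensions at once. It uses no Harnack or boundary Harnack principle, no boundary barrier for the nonlocal operator, and no fluctuation theory. The linear boundary decay comes from one energy inequality for radial functions, in which the nonlocal term has a sign and can be dropped. The proof applies to every subordinate Brownian motion with a Gaussian component.

## 1. Introduction

Let $d\ge1$ and let $D\subset\mathbb R^d$ be a bounded $C^{1,1}$ open set, not necessarily connected. For $d=1$ this means a finite union of bounded open intervals with disjoint closures. Put $\delta(x)=\operatorname{dist}(x,D^c)$ and

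$$
g(x,y)=\begin{cases}
|x-y|^{2-d}\Big(1\wedge\dfrac{\delta(x)\delta(y)}{|x-y|^2}\Big), & d\ge3,\\[2mm]
\log\Big(1+\dfrac{\delta(x)\delta(y)}{|x-y|^2}\Big), & d=2,\\[2mm]
\big(\delta(x)\delta(y)\big)^{1/2}\wedge\dfrac{\delta(x)\delta(y)}{|x-y|}, & d=1.
\end{cases}
$$

For $\alpha\in(0,2)$ and $a>0$, let $G_D^a$ be the Green function of $\Delta+a^\alpha\Delta^{\alpha/2}$ in $D$ with zero exterior condition. Set $g^a(x,y)=g(x,y)$ if $x,y$ lie in the same component of $D$, and $g^a(x,y)=a^\alpha g(x,y)$ otherwise.

**Theorem 1** (Chen–Kim–Song–Vondraček [6, Theorem 1.1]). *For every $M>0$ there is $C=C(D,M,\alpha)$ such that*

$$C^{-1}g^a(x,y)\le G^a_D(x,y)\le C\,g^a(x,y)\qquad\text{for all }x,y\in D,\ a\in(0,M].$$

### Earlier proofs

The proof in [6] rests on the uniform Harnack inequality and the uniform boundary Harnack principle of [7]. It then uses the method of Bogdan and Hansen for $d\ge3$, a capacity argument for $d=2$, and fluctuation theory for $d=1$.

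Chen, Kim and Song [4] obtained a second proof by integrating sharp Dirichlet heat kernel estimates. That proof uses a key boundary lemma of [7], sharp bounds for the free heat kernel and the Brownian Dirichlet heat kernel, and the continuity in $a$ of the first eigenvalue and eigenfunction.

The estimates were later extended to subordinate Brownian motions with a Gaussian component, under complete Bernstein, doubling or scaling assumptions [2, 5, 13]. Bogdan, Grzywny and Ryznar [3] proved exit time estimates for unimodal Lévy processes using barriers built from the ladder height renewal function. Wang [16] treated subordinate diffusions in less smooth sets, replacing barriers by a resurrection formula and the box method. See [17] for heat kernels in Lipschitz sets.

### What is new

The main contribution is the proof of the upper bound in Section 3. It replaces the tools above by two elementary observations.

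1. For radial data on an annulus, truncating the solution gives linear boundary decay, with a constant independent of the jumps (Lemma 3).
2. A truncated Newtonian kernel is a supersolution up to an integrable radial error (Lemma 5).

The first observation controls the error in the second. Neither uses the form of the jump kernel, so we can prove a more general statement with no extra work.

Let $W$ be Brownian motion with generator $\Delta$ and density $q(s,z)=(4\pi s)^{-d/2}e^{-|z|^2/4s}$. Let $S$ be any independent subordinator with drift $1$, so that $S_t\ge t$ and

$$\mathbb E e^{-\lambda S_t}=e^{-t\phi(\lambda)},\qquad \phi(\lambda)=\lambda+\int_0^\infty(1-e^{-\lambda s})\,\mu(ds).$$

The process $X_t=W_{S_t}$ has generator $L=\Delta+J$, where

$$Jv(z)=\text{p.v.}\int\big(v(z+h)-v(z)\big)j(|h|)\,dh,\qquad j(|h|)=\int_0^\infty q(s,h)\,\mu(ds).$$

The function $j$ is nonincreasing. Let $G_D$ be the Green function of $X$ in $D$.

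Put $\ell=\operatorname{diam}D$. The set $D$ has finitely many components and satisfies the two-sided ball condition (see [1, Section 2]). So we can fix $R\in(0,\ell]$ such that distinct components are at distance at least $R$, and each $Q\in\partial D$ has a unit vector $n_Q$ with

$$B(Q+Rn_Q,R)\subset D,\qquad B(Q-Rn_Q,R)\subset D^c .$$

**Theorem 2.** *Suppose $\phi(1)\le K$. There are constants $c,C>0$, depending only on $D$ and $K$, such that:*

**(a)** $G_D(x,y)\le C\,g(x,y)$ *for all $x,y\in D$;*

**(b)** $G_D(x,y)\ge c\,g(x,y)$ *if $x,y$ lie in the same component;*

**(c)** $c\,j(\ell)\,g(x,y)\le G_D(x,y)\le C\,j(R)\,g(x,y)$ *if $x,y$ lie in different components.*

**Theorem 2 implies Theorem 1.** Take $\phi(\lambda)=\lambda+a^\alpha\lambda^{\alpha/2}$. Then $L=\Delta+a^\alpha\Delta^{\alpha/2}$, $\phi(1)\le 2+M^2$, and $j(r)=a^\alpha\mathcal A\,r^{-d-\alpha}$ with $\mathcal A=\mathcal A(d,\alpha)>0$. ∎

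Theorem 2 needs none of the assumptions on $\mu$ made in [2, 5, 13]. It also shows that, within a component, the constant in Theorem 1 can be chosen independent of $\alpha$.

The other ideas are known. Testing with a truncation goes back to Stampacchia [15]. Gaining the two boundary factors one at a time is the scheme of Grüter and Widman [10]. Lemma 5 plays the role of a supremum estimate such as that of [11]. The lower bound uses subordinate killed Brownian motion [14], as in [4, 6]. The argument for (c) is that of [6]. All these steps are proved below.

## 2. Conventions and standard facts

Constants $c,C>0$ depend only on $D$ and $K$ unless stated otherwise, and $\asymp$ means comparability with such constants. We write $\omega$ for the area of the unit sphere, with $\omega=2$ when $d=1$.

For a bounded open set $V$, let $\tau_V=\inf\{t\ge0:X_t\notin V\}$. Let $p_V$ be the transition density of $X$ killed at $\tau_V$, and let $G_V=\int_0^\infty p_V\,dt$, extended by zero off $V\times V$. Thus

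$$G_Vf(x):=\int G_V(x,z)f(z)\,dz=\mathbb E_x\int_0^{\tau_V}f(X_t)\,dt .$$

We use four standard facts about $X$. None of them involves regularity of $\partial V$.

**(F1) Killed kernels.** The kernels $p_V$ and $G_V$ are symmetric and increase with $V$. On $V$, the function $p_V(t,x,\cdot)$ is continuous, $G_V(x,\cdot)$ is lower semicontinuous, and $G_Vf$ is bounded and continuous for bounded $f$. If $V\subset D$, $x\in V$ and $y\in D\setminus\overline V$, then

$$G_D(x,y)=\mathbb E_x\,G_D(X_{\tau_V},y).$$

These follow from Hunt's formula and the strong Markov property, as for Brownian motion [8, Chapter 2]. Note that the free density $\mathbb E\,q(S_t,z)$ is continuous and at most $C(t^{-d/2}\wedge|z|^{-d})$.

**(F2) Dynkin's formula.** For $v\in C_c^\infty(\mathbb R^d)$ and $x\in V$,

$$\mathbb E_x v(X_{\tau_V})=v(x)+G_V(Lv)(x).$$

**(F3) The Ikeda–Watanabe formula** [12]. If $f\ge0$ vanishes near $\overline V$ and $x\in V$, then

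$$\mathbb E_xf(X_{\tau_V})=\iint G_V(x,z)\,j(|z-w|)\,f(w)\,dw\,dz .$$

**(F4) Weak formulation** [9, Section 4.4]. For bounded $f$, the function $u=G_Vf$ belongs to $H^1_0(V)$, and for every $v\in H^1_0(V)$,

$$\int\nabla u\cdot\nabla v+\frac12\iint\big(u(z)-u(w)\big)\big(v(z)-v(w)\big)j(|z-w|)\,dz\,dw=\int fv .$$

The form domain is $H^1_0(V)$ because $\lambda\le\phi(\lambda)\le K(1\vee\lambda)$, where the second inequality follows from monotonicity and concavity.

**The jump kernel.** We need only the bounds

$$\int(\ell^2\wedge|h|^2)\,j(|h|)\,dh\le C,\qquad j(r)\le Cr^{-d-2}\quad(0<r\le\ell).\tag{1}$$

The integral is at most $\int(\ell^2\wedge 2d\,s)\,\mu(ds)\le C\phi(1)$. The second bound follows from the first, since $j(r)\int_{|h|<r}|h|^2dh\le C$ by monotonicity.

**The function $g$.** For $r>0$ define

$$\Phi_r(s)=\frac1\omega\int_{s\wedge r}^r t^{1-d}\,dt,\qquad k_r(z)=\frac{r^2}{(r+|z|)^{d+2}} .$$

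Then $\int\Phi_r(|z|)\,dz=r^2/(2d)$, and $\int k_r$ is finite and independent of $r$.

After exchanging $x$ and $y$ if necessary, every pair in $D\times D$ is of one of two types.

* **Near pairs:** $\delta(y)\le\delta(x)$ and $|x-y|<\delta(x)/2$. Then $\delta(y)\ge\delta(x)/2$, and
$$g(x,y)\asymp\Phi_{\delta(x)}(|x-y|).\tag{2}$$
Indeed, both sides are comparable to $|x-y|^{2-d}$ if $d\ge3$, to $\log(\delta(x)/|x-y|)$ if $d=2$, and to $\delta(x)$ if $d=1$.

* **Far pairs:** $\delta(x),\delta(y)\le2|x-y|$. Then, directly from the definition,
$$g(x,y)\asymp\frac{\delta(x)\delta(y)}{|x-y|^d}.\tag{3}$$

This is the only place where dimensions are distinguished.

## 3. The upper bound

### Linear decay at the boundary

**Lemma 3.** *Let $A=\{\rho<|z|<\rho'\}$ with $0<\rho<\rho'<\infty$, and let $f\ge0$ be bounded and radial. Then*

$$G_Af(x)\le\frac{|x|-\rho}{\omega\rho^{d-1}}\int_A f,\qquad x\in A .$$

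*Proof.* The function $u=G_Af$ is radial, because $X$ is invariant under orthogonal maps. Put $\lambda=u(x)$ and take $v=u\wedge\lambda\in H_0^1(A)$ in (F4). Since $v$ is a nondecreasing function of $u$, the double integral is nonnegative. Also $\nabla u\cdot\nabla v=|\nabla v|^2$. Hence

$$\int|\nabla v|^2\le\lambda\int_A f .$$

The radial profile of $v$ is absolutely continuous. It equals $0$ at radius $\rho$ and $\lambda$ at radius $|x|$. By Cauchy–Schwarz,

$$\lambda^2\le(|x|-\rho)\int_\rho^{|x|}v'(s)^2\,ds\le\frac{|x|-\rho}{\omega\rho^{d-1}}\int|\nabla v|^2 .$$

The two inequalities give the claim. ∎

**Corollary 4.** *Let $0<r\le\ell$, and let $x\in D$ satisfy $\delta(x)\le2r$. If $|y-x|\le r$, then*

$$\int G_D(x,z)\,k_r(z-y)\,dz\le C\delta(x)\,r^{1-d}.\tag{4}$$

*In particular,*

$$\int_{B(x,r)}G_D(x,z)\,dz\le C\,r\,\delta(x).\tag{5}$$

*Proof.* Let $Q\in\partial D$ be nearest to $x$, and put $\rho=rR/\ell\le r\wedge R$. Place the origin at $Q-\rho n_Q$. Then $D$ lies in an annulus $A$ of inner radius $\rho$, and $|x|-\rho\le\delta(x)$.

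Also $|y|\le4r$, so $r+|z|\le5(r+|z-y|)$ and $k_r(z-y)\le5^{d+2}k_r(z)$. Since $G_D\le G_A$, Lemma 3 with $f=k_r$ gives (4). For (5), take $y=x$ and use $k_r\ge2^{-d-2}r^{-d}$ on $B(0,r)$. ∎

### The pole

**Lemma 5.** *For $x,y\in D$ and $0<r\le\ell$,*

$$G_D(x,y)\le\Phi_r(|x-y|)+C\int G_D(x,z)\,k_r(z-y)\,dz .$$

*Proof.* Translate so that $y=0$. Fix a smooth radial probability density $m$ supported in $\{1/2<|z|<1\}$, and put $m_s(z)=s^{-d}m(z/s)$. For $0<\varepsilon<r$ define

$$v(z)=\int_{|z|}^\infty\frac{\theta(t)}{\omega t^{d-1}}\,dt,\qquad\theta(t)=\int_{B(0,t)}(m_\varepsilon-m_r).$$

We have $0\le\theta\le1$, and $\theta$ vanishes outside $[\varepsilon/2,r]$. So $v\in C_c^\infty(\mathbb R^d)$, $v=0$ outside $B(0,r)$, and

$$-\Delta v=m_\varepsilon-m_r,\qquad 0\le v(z)\le\Phi_r(|z|),\qquad\int v\le r^2 .$$

We claim that $Jv\le Ck_r$ on $B(0,\ell)$, with $C$ independent of $\varepsilon$ and $r$.

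First, $\Delta v\le b:=\|m\|_\infty r^{-d}$. Thus $h\mapsto v(z+h)-b|h|^2/(2d)$ is classically superharmonic. So the mean of $v(z+h)-v(z)$ over the sphere $|h|=s$ is at most $bs^2/(2d)$. Using this for $s<r$, and then (1), we get for every $z$

$$Jv(z)\le\frac b{2d}\int_{|h|<r}|h|^2j(|h|)\,dh+j(r)\int v\le Cr^{-d}.$$

This proves the claim for $|z|\le2r$. If $2r<|z|<\ell$, then (1) gives

$$Jv(z)=\int v(w)\,j(|z-w|)\,dw\le r^2j(|z|/2)\le Ck_r(z).$$

Since also $m_r\le Ck_r$, we obtain

$$m_\varepsilon=-Lv+m_r+Jv\le-Lv+Ck_r\quad\text{on }D.$$

By (F2) and $v\ge0$, we have $G_D(-Lv)(x)\le v(x)$. Hence

$$G_Dm_\varepsilon(x)\le\Phi_r(|x|)+C\,G_Dk_r(x).$$

Let $\varepsilon\to0$ and use the lower semicontinuity of $G_D(x,\cdot)$. ∎

### Proof of Theorem 2(a)

For arbitrary $x,y\in D$, Lemma 5 and (4) give

$$G_D(x,y)\le\Phi_r(|x-y|)+C\delta(x)r^{1-d},\qquad\text{where }r=\delta(x)\vee|x-y|.\tag{6}$$

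For a near pair, $r=\delta(x)$ and $r^{2-d}\le C\Phi_r(r/2)\le C\Phi_r(|x-y|)$. So (6) and (2) prove (a) for near pairs.

For any $x\ne y$, the first term in (6) is at most $\omega^{-1}\delta(x)|x-y|^{1-d}$, since $r-|x-y|\le\delta(x)$. By symmetry of $G_D$, we therefore have

$$G_D(z,y)\le C\delta(y)\,|z-y|^{1-d}\qquad\text{for all distinct }z,y\in D.\tag{7}$$

Now let $(x,y)$ be a far pair. Put $r=|x-y|$, $V=D\cap B(x,r/4)$ and $\tau=\tau_V$. By (5),

$$\mathbb E_x\tau\le\int_{B(x,r)}G_D(x,z)\,dz\le Cr\delta(x).$$

We use a standard cutoff argument (compare [3, Lemma 2.1]). Choose $\chi\in C_c^\infty(B(x,r/4))$ with $0\le\chi\le1$, $\chi(x)=1$ and $|\nabla^2\chi|\le Cr^{-2}$. Then

$$|\chi(z+h)+\chi(z-h)-2\chi(z)|\le Cr^{-2}(r^2\wedge|h|^2),$$

so $|L\chi|\le Cr^{-2}$ by (1). If $X_\tau\in D$, then $X_\tau\notin B(x,r/4)$, so $\chi(X_\tau)=0$. Thus (F2) gives

$$\mathbb P_x(X_\tau\in D)\le1-\mathbb E_x\chi(X_\tau)\le Cr^{-2}\,\mathbb E_x\tau .$$

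Split $G_D(x,y)=\mathbb E_xG_D(X_\tau,y)$ according to whether $X_\tau\in B(y,r/2)$. Outside this ball use (7). Inside it use (F3), noting that the ball is at distance at least $r/4$ from $V$. This gives

$$
\begin{aligned}
G_D(x,y)&\le C\delta(y)r^{1-d}\,\mathbb P_x(X_\tau\in D)+\mathbb E_x\tau\cdot j(r/4)\int_{B(y,r/2)}G_D(w,y)\,dw\\
&\le C\delta(y)\,r^{-d-1}\,\mathbb E_x\tau\\
&\le C\,\delta(x)\delta(y)\,r^{-d}.
\end{aligned}
$$

The second line uses (1) and the bound (5) at the point $y$. By (3), this proves (a). ∎

This section used only the exterior balls, and its constants depend only on $d,K,R,\ell$.

## 4. The lower bound

Let $U$ be a component of $D$, and let $q_U$ be the transition density of $W$ killed on leaving $U$. Write

$$\Psi(t,x,y)=t^{-d/2}\Big(1\wedge\frac{\delta(x)}{\sqrt t}\Big)\Big(1\wedge\frac{\delta(y)}{\sqrt t}\Big).$$

The next lemma concerns Brownian motion alone. It is the near-diagonal case of Zhang's lower bound [18]. We include a proof valid for all $d\ge1$.

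**Lemma 6.** *For every $T>0$ there is $c=c(D,T)>0$ such that*

$$q_U(t,x,y)\ge c\,\Psi(t,x,y)\qquad\text{for }x,y\in U,\quad |x-y|^2<t\le T.$$

*Proof.* Put $\rho=\sqrt t\wedge(R/2)$. If $\delta(x)\ge\rho$, let $x'=x$. Otherwise write $x=Q+\delta(x)n_Q$, with $Q$ a nearest boundary point, and let $x'=Q+\rho n_Q$. In both cases $B(x',\rho)\subset U$ and $\rho-|x-x'|=\rho\wedge\delta(x)$. Define $y'$ in the same way.

By Hopf's lemma for the heat equation in the unit ball,

$$\int_{B(0,1/4)}q_{B(0,1)}(s,\xi,z)\,dz\ge c\,(1-|\xi|),\qquad|\xi|<1,$$

uniformly for $s$ in a compact subset of $(0,\infty)$. Scaling, with $s=t/(3\rho^2)$, gives

$$\int_{B(x',\rho/4)}q_U(t/3,x,z)\,dz\ge c\Big(1\wedge\frac{\delta(x)}{\rho}\Big)\ge c\Big(1\wedge\frac{\delta(x)}{\sqrt t}\Big),$$

and likewise for $y$. By Chapman–Kolmogorov, it remains to show that

$$q_U(t/3,z,w)\ge ct^{-d/2}\qquad\text{for }z\in B(x',\rho/4),\ w\in B(y',\rho/4).\tag{8}$$

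If $\rho=R/2$, then $(t,z,w)$ stays in a fixed compact subset of $(0,\infty)\times U\times U$. In this case (8) holds because $q_U$ is continuous and positive.

Otherwise $\rho=\sqrt t<R/2$ and $|x'-y'|\le3\rho$. Take any $Q\in\partial D$ and put $o=Q-Rn_Q$. Both $x'$ and $y'$ are at distance at least $R+\rho$ from $o$. So each $\zeta$ on the segment $[x',y']$ satisfies

$$|\zeta-o|^2\ge(R+\rho)^2-\tfrac14|x'-y'|^2\ge(R+\rho/2)^2,$$

and hence $|\zeta-Q|\ge\rho/2$. Thus $U$ contains the open $\rho/2$-neighbourhood of $[x',y']$, and therefore the open $\rho/4$-neighbourhood of $[z,w]$.

By scaling, the Brownian bridge from $z$ to $w$ of duration $t/3$ stays within $\sqrt t/4$ of its mean path with a positive probability depending only on $d$. Since $|z-w|\le4\sqrt t$, we get $q_U(t/3,z,w)\ge c\,q(t/3,z-w)\ge ct^{-d/2}$. This is (8). ∎

### Proof of Theorem 2(b)

If $W$ stays in $U$ during $[0,S_t]$, then $X$ stays in $U$ during $[0,t]$. Hence

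$$p_U(t,x,y)\ge\mathbb E\,q_U(S_t,x,y).$$

This holds first for almost every $y\in U$. It then holds for every $y\in U$, because both sides are continuous in $y$. For the right side, use $S_t\ge t$ and bounded convergence.

For $t\le8\ell^2$ we have $t\phi(1/t)\le\beta:=K(1\vee8\ell^2)$. With $N=\beta+1$,

$$e^{-\beta}\le\mathbb E e^{-S_t/t}\le\mathbb P(S_t\le Nt)+e^{-N}.$$

So $\mathbb P(t\le S_t\le Nt)\ge e^{-\beta}/2$. On this event $\Psi(S_t,x,y)\ge N^{-1-d/2}\Psi(t,x,y)$. Lemma 6 with $T=8N\ell^2$ now gives

$$p_U(t,x,y)\ge c\,\Psi(t,x,y)\qquad\text{for }x,y\in U,\quad|x-y|^2<t\le8\ell^2.\tag{9}$$

Put $r=|x-y|$ and integrate (9) in $t$, using $G_D\ge G_U$. For a near pair,

$$G_D(x,y)\ge c\int_{r^2}^{\delta(x)^2}t^{-d/2}\,dt=2c\,\omega\,\Phi_{\delta(x)}(r).$$

For a far pair,

$$G_D(x,y)\ge c\,\delta(x)\delta(y)\int_{4r^2}^{8r^2}t^{-1-d/2}\,dt\ge c\,\frac{\delta(x)\delta(y)}{r^d}.$$

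By (2) and (3), this proves (b). ∎

## 5. Different components

### Proof of Theorem 2(c)

Let $U$ be the component containing $x$. Then

$$c\,\delta(x)\le\mathbb E_x\tau_U\le\mathbb E_x\tau_D\le C\delta(x).\tag{10}$$

The upper bound is (5) with $r=\ell$. The lower bound follows by integrating (9) over $\ell^2<t<2\ell^2$ and $y\in U$.

Now let $y$ lie in another component $U'$. By (F1), and by (F3) applied to $f=G_D(\cdot,y)\mathbf 1_{D\setminus U}$,

$$G_D(x,y)=\int_U\int_{D\setminus U}G_U(x,z)\,j(|z-w|)\,G_D(w,y)\,dw\,dz .$$

In this integral $R\le|z-w|\le\ell$. Therefore

$$j(\ell)\;\mathbb E_x\tau_U\;\mathbb E_y\tau_{U'}\le G_D(x,y)\le j(R)\;\mathbb E_x\tau_U\;\mathbb E_y\tau_D .$$

By (10), both products of expectations are comparable to $\delta(x)\delta(y)$. Finally, $(x,y)$ is a far pair with $R\le|x-y|\le\ell$, so $\delta(x)\delta(y)\asymp g(x,y)$ by (3). This proves (c), and completes the proofs of Theorems 2 and 1. ∎
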